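# Consistency and undersegmentation with Dirichlet process word models

Claude

*Autonomous unpublished manuscript*

## Abstract

The Dirichlet process unigram model is the standard Bayesian method for finding words in unsegmented text. It is not identifiable, since treating every utterance as one word fits any source exactly. We study which of the equivalent explanations the posterior selects as the corpus grows. Every source has a finest representation as a concatenation of independent words, and we give a general condition under which the posterior converges to it. This yields consistency for every finite lexicon, however ambiguous, and for uniquely decipherable Zipfian lexicons. For finite lexicons a gamma prior on the concentration parameter gives the parametric rate up to logarithms, whereas a large fixed concentration makes the rate slower than any prescribed power. When words are dependent, we determine the limit for broad classes of bigram and finite-state sources and compute the amount of undersegmentation. If two possible utterances have an impossible concatenation, the posterior eventually stops segmenting.

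**Key words:** Bayesian nonparametrics; Consistency; Dirichlet process; Identifiability; Thinning; Word segmentation.

## 1 Introduction

Speech has no spaces, and neither do several writing systems. The simplest statistical model for recovering words from such data treats an utterance as a concatenation of independent draws from a lexicon (Deligne and Bimbot, 1995). Versions of it are used for word discovery in Chinese text (Deng et al., 2016) and in the tokenizers of language models (Kudo, 2018). Its Bayesian form, due to Goldwater et al. (2009), gives the word distribution a Dirichlet process prior (Ferguson, 1973). The concentration parameter is either fixed or given a gamma prior (Johnson and Goldwater, 2009).

Any distribution of utterances is reproduced exactly by declaring each utterance a single word. Hence the likelihood never prefers the correct segmentation to no segmentation, and general theorems on posterior consistency say nothing about the lexicon. What is known is experimental. Goldwater et al. (2009) found that the model works well after the words of a corpus are randomly permuted. On the original corpus its boundaries are usually correct but too few. Börschinger et al. (2012) found that performance can deteriorate as the corpus grows.

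Two questions follow. Is the posterior consistent when the words are independent? What does it converge to when they are not? As far as we know, neither has been answered. The closest results are those of Fang and Ying (2020) for a related dictionary model. They obtain identifiability by restricting the dictionary, in particular to patterns without repeated symbols, and consistent estimation when its size is known.

We answer both questions for the main classes of sources, without restricting the model. The parameters that fit a source form an interval. One end is the trivial segmentation, and the other is the finest segmentation compatible with independence. Although the likelihood is constant on this interval, the posterior moves to its finest end. For independent words from a finite or Zipfian lexicon, that end is the truth. For dependent words it is a coarser lexicon, which we compute. The undersegmentation seen in experiments is thus a property of the large-sample limit. Section 5 describes the cases that remain undecided.

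## 2 Dirichlet process word models and random segmentations

Let $W$ be the set of nonempty strings over an alphabet of $A\ge2$ letters, and let $|x|$ be the length of $x$. For functions on strings put
$$(F*F')(x)=\sum_{x=uv}F(u)F'(v),\qquad \|F\|=\sum_x|F(x)|.$$
Functions on $W$ are set to zero at the empty string, whose indicator is denoted by $I$.

Words are drawn independently from a distribution $G$ on $W$. After each word the utterance ends with probability $q=1/(1+\theta)$, so that $\theta$ is the mean number of internal boundaries. Only the concatenation is observed, and its law is
$$P_{\theta,G}=\sum_{k\ge1}q(1-q)^{k-1}G^{*k}=\sum_{k\ge1}\theta^{k-1}H^{*k},\qquad H=\frac{G}{1+\theta}.$$
The model is
$$X_i\mid\theta,G\overset{\rm iid}{\sim}P_{\theta,G},\qquad G\mid\alpha\sim{\rm DP}(\alpha,Q_0),\qquad\alpha\sim\pi,\qquad q\sim{\rm Beta}(r_1,r_2),\tag{1}$$
with $q$ independent of $(\alpha,G)$. Given the parameters, an utterance $uv$ has a boundary after $u$ with probability
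$$\theta\,P_{\theta,G}(u)P_{\theta,G}(v)/P_{\theta,G}(uv).\tag{2}$$

The data are independent draws from a distribution $P$ on $W$, called the source. Define
$$H_t=\sum_{k\ge1}(-t)^{k-1}P^{*k},\qquad G_t=(1+t)H_t,$$
where the sum is finite at each string.

**Proposition 1.** *There is a finite $\bar\theta\ge0$ such that $P_{\theta,G}=P$ if and only if $0\le\theta\le\bar\theta$ and $G=G_\theta$. For all real $s,t$,*
$$H_t=\sum_{k\ge1}(s-t)^{k-1}H_s^{*k}.\tag{3}$$
*For $0\le t\le\bar\theta$ and $u,v\in W$,*
$$(\bar\theta-t)H_t(u)H_t(v)\le H_t(uv).\tag{4}$$

Write $\bar H=H_{\bar\theta}$ and $\bar G=G_{\bar\theta}$, and call $(\bar\theta,\bar G)$ the *finest representation* of $P$. By (3), every other representation arises from it by erasing boundaries independently. Proposition 1 is the analogue for strings of the existence of a top process for a thinned renewal process (Yannaros, 1988).

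We say that the posterior *converges to* $(\theta',G')$ if, almost surely, for every $\epsilon>0$,
$${\rm pr}(|\theta-\theta'|+\|G-G'\|>\epsilon\mid X_{1:n})\to0.$$

## 3 Main consistency results

We use the following assumptions.

- **A1.** For some $c>0$, $Q_0(w)\ge e^{-c|w|}$ for every $w\in W$.
- **A2.** For some $\rho>0$, $\int e^{\rho\alpha}\pi(d\alpha)<\infty$.
- **A3.** Near the origin, $\pi$ has a density bounded below by $c\alpha^\beta$, for some $c,\beta>0$.
- **B1.** For some $\tau>0$, $\sum_xe^{\tau|x|}P(x)<\infty$.

Assumptions A1, A2 and B1 are in force throughout, while A3 is needed only in Theorem 3(i). The usual base measure, with geometric length and independent letters, satisfies A1. A fixed $\alpha$ satisfies A2, and gamma priors satisfy A2 and A3.

### 3.1 General result for sources with exponential tails

For $0\le t\le\bar\theta$ put $f_t=H_t^2/P$, with $0/0=0$, and
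$$D_n(t)=\sum_{w\in W}\min\{nf_t(w),1\}.$$
This is the effective number of words of $G_t$ that $n$ utterances can detect. It is nonincreasing in $t$. Let $D_n=D_n(\bar\theta)$ and $h^2(P,P')=\sum_x\{\sqrt{P(x)}-\sqrt{P'(x)}\}^2$.

**Theorem 1.** *There is a constant $C$ such that, almost surely, the posterior probability of*
$$h^2(P,P_{\theta,G})\le C(\log n)^5D_n/n\quad\text{and}\quad D_n(\min\{\theta,\bar\theta\})\le C(\log n)^7D_n$$
*tends to one. Moreover, almost surely:*

*(i) ${\rm pr}(\theta>\bar\theta+\epsilon\mid X_{1:n})\to0$ for every $\epsilon>0$;*

*(ii) ${\rm pr}(\theta\le t\mid X_{1:n})\to0$ for every $t<\bar\theta$ such that*
$$\frac{D_n(t)}{(\log n)^7D_n}\to\infty.\tag{5}$$

*If (5) holds for every $t\in[0,\bar\theta)$, the posterior converges to $(\bar\theta,\bar G)$.*

The limit determines the inferred segmentation.

**Corollary 1.** *Suppose the posterior converges to $(\bar\theta,\bar G)$. Then the posterior probability that an observed utterance $uv$ has a boundary after $u$ tends almost surely to*
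$$\bar\theta\,P(u)P(v)/P(uv).$$

**Corollary 2.** *Suppose $P(u)>0$, $P(v)>0$ and $P(uv)=0$ for some $u,v\in W$. Then the posterior converges to $(0,P)$, and the posterior expected fraction of utterances containing a boundary tends almost surely to zero.*

### 3.2 Consistency for independent words

Here $P=P_{\theta_0,G_0}$ with $\theta_0>0$, and the lexicon $V$ is the support of $G_0$. A lexicon is *uniquely decipherable* if no string is a concatenation of its words in two ways.

**Theorem 2.** *The posterior converges to $(\theta_0,G_0)$ in each of the following cases:*

*(i) $V$ is finite;*

*(ii) $V=\{w_1,w_2,\dots\}$ is uniquely decipherable and $cj^{-1/\sigma}\le G_0(w_j)\le Cj^{-1/\sigma}$ for all $j$, where $c,C>0$ and $0<\sigma<1$.*

In case (i) some words may be concatenations of others. Consistency holds for every $\pi$ satisfying A2, but the rate depends strongly on $\pi$.

**Theorem 3.** *Let $V$ be finite, with at least two words.*

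*(i) Under A3 there is a constant $C$ such that, in probability,*
$${\rm pr}\{|\theta-\theta_0|+\|G-G_0\|\le n^{-1/2}(\log n)^C\mid X_{1:n}\}\to1.$$

*(ii) For every $\gamma\in(0,1/2)$ there is $\alpha_\gamma$ such that, if the concentration is fixed at any $\alpha\ge\alpha_\gamma$, then in probability*
$${\rm pr}(|\theta-\theta_0|\le n^{-\gamma}\mid X_{1:n})\to0.$$

### 3.3 Undersegmentation for dependent words

A *bigram source* has words $w_1,\dots,w_d$, initial probabilities $\nu_j>0$, stopping probabilities $s_i>0$ and transition probabilities $M_{ij}\ge0$, with $s_i+\sum_jM_{ij}=1$. Its law is
$$P(x)=\sum_{w_{i_1}\cdots w_{i_k}=x}\nu_{i_1}M_{i_1i_2}\cdots M_{i_{k-1}i_k}s_{i_k}.\tag{6}$$
Define
$$\kappa=\min_{i,j}\frac{M_{ij}}{s_i\nu_j}.$$

**Theorem 4.** *Let $P$ be a bigram source in which $w_iw_j\ne w_jw_i$ for some $i,j$.*

*(i) We have $\kappa\le\bar\theta$, and almost surely the posterior probability that $\theta$ lies in any given neighbourhood of $[\kappa,\bar\theta]$ tends to one.*

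*(ii) Suppose that, for some pair attaining $\kappa$, the string $w_iw_j$ is spelled by no other sequence of words. Then $\bar\theta=\kappa$ and the posterior converges to $(\kappa,\bar G)$. The function $\bar G/(1+\kappa)$ is given by (6) with each $M_{ij}$ replaced by $M_{ij}-\kappa s_i\nu_j$.*

For a uniquely decipherable lexicon, Corollary 1 now describes the limit completely. False boundaries have probability zero, and a true boundary between $w_i$ and $w_j$ is found with probability
$$\kappa s_i\nu_j/M_{ij}.$$
Some boundaries are therefore lost unless $M_{ij}=\kappa s_i\nu_j$ for all $i,j$, that is, unless the source is a unigram source.

For example, take two words with $\nu_j=1/2$, $s_i=1/4$, $M_{11}=M_{22}=3/16$ and $M_{12}=M_{21}=9/16$. An utterance has three boundaries on average and $\kappa=3/2$, so half of the boundaries are lost.

The last result allows longer dependence. Call $P$ *finite-state* if there are square matrices $T_a$ indexed by the letters, a row vector $\lambda$ and a column vector $\omega$ such that $P(a_1\cdots a_m)=\lambda T_{a_1}\cdots T_{a_m}\omega$.

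**Theorem 5.** *Let $P$ be finite-state and strictly positive. Suppose that, for some $C$,*
$$C^{-1}P(u)P(v)\le P(uv)\le CP(u)P(v)\qquad(u,v\in W).\tag{7}$$
*Then $\bar\theta>0$ and the posterior converges to $(\bar\theta,\bar G)$.*

Theorem 5 covers Markov chains of any order and hidden Markov models on the letters, when all their probabilities, including those of stopping, are positive.

## 4 Methodology and proof technique

From now on $c$ and $C$ are positive constants that may change from line to line and do not depend on $n$. Inequalities are stated for large $n$. Let $L=\lceil c_1\log n\rceil$, with $c_1$ so large that
$$\sum_{|x|>L}e^{\tau|x|/2}P(x)\le n^{-3}.$$
Put $W_L=\{x\in W:|x|\le L\}$ and $\eta=n^{-3}/|W_L|$, so that $\log(1/\eta)\le CL$.

### 4.1 The size of a lexicon that fits the data

The first lemma shows that $D_n(\theta)$ measures, up to logarithms, how many words are needed to fit the source at a given $\theta$. Its lower bound applies to every lexicon, including those that try to replace missing words by reweighting others.

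**Lemma 1.** *(i) If $\theta\le\bar\theta$ and at most $m$ words have $G(w)\ge\eta$, then*
$$D_n(\theta)\le m+1+CL^2nh^2(P,P_{\theta,G}).$$

*(ii) There is a distribution $G^{(n)}$, supported by at most $D_n$ words of $W_L$, such that $nh^2(P,P_{\bar\theta,G^{(n)}})\le CL^2D_n$.*

### 4.2 The role of the prior

Let $\Pi$ be the prior on $(\theta,G)$, and put
$$\Lambda_n=\prod_{i\le n}\frac{P_{\theta,G}(X_i)}{P(X_i)},\qquad R_n=\int\Lambda_n\,d\Pi.$$
The posterior probability of a set $E$ is $\int_E\Lambda_n\,d\Pi/R_n$. Markov's inequality gives
$${\rm pr}\Big\{\int_E\Lambda_n\,d\Pi>y\,\Pi(E)\Big\}\le1/y.\tag{8}$$
The next lemma shows that each word costs at most $O(\log n)$ in log marginal likelihood. It extends $P_{\theta,G}$ to sub-probabilities $G$ by the same series.

**Lemma 2.** *(i) Let $\tilde\theta\ge0$, and let $\tilde G$ be a sub-probability supported by $k\ge1$ words of $W_L$. If $X_1,\dots,X_n\in W_L$, then*
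$$R_n\ge e^{-CkL}\prod_{i\le n}P_{\tilde\theta,\tilde G}(X_i)/P(X_i).$$

*(ii) Almost surely, $R_n\ge\exp(-CL^3D_n)$ for all large $n$.*

In the other direction, the prior gives little mass to large lexicons and to prescribed word probabilities.

**Lemma 3.** *(i) Given $\alpha$, the probability that more than $m$ words have $G(w)\ge\eta$ is at most $\{e\alpha\log(1/\eta)/m\}^m$.*

*(ii) For distinct words $w_1,\dots,w_k$, the prior density of $\{G(w_1),\dots,G(w_k)\}$ at $(x_1,\dots,x_k)$ is at most $C_k/(x_0x_1\cdots x_k)$, where $x_0=1-\sum_{i\ge1}x_i$.*

Theorem 1 combines these lemmas with the sieve method of Barron et al. (1999) and Ghosal et al. (2000), using brackets as in Wong and Shen (1995). Theorems 2(i) and 3 compare prior volumes, as Rousseau and Mengersen (2011) do for overfitted mixtures. Two devices for handling $\pi$ are due to Ascolani et al. (2023), who study the number of clusters in a mixture. One separates the integral of $\alpha^k/\alpha^{(N)}$ from the remaining factors of a partition probability. The other uses polynomial prior mass at the origin to work with $\alpha$ of order $1/\log n$.

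## 5 Discussion

The prior resolves the lack of identifiability in a definite direction, because erasing boundaries creates compound words that must be stored. This makes the method consistent for independent words. For dependent words it can only reach the finest representation with independent words, which may be far coarser than the true one. Corollary 2 is the extreme case, and no choice of $\pi$ satisfying A2 avoids it.

Condition (5) is sufficient, and we have not determined the limit when it fails. In particular, we do not settle infinite lexicons with irregular frequencies or arbitrary ambiguity. For bigram sources in which every minimizing pair is ambiguous, Theorem 4 gives only an interval. The powers of $\log n$ have not been optimized. Pitman–Yor priors and the hierarchical bigram model of Goldwater et al. (2009) are not covered.

# Supplementary material

The results of Sections 2 and 4 are proved first, followed by those of Section 3.

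## S.1 Proof of Proposition 1

Let $\varphi_t(F)=\sum_{k\ge1}(-t)^{k-1}F^{*k}$. This is the substitution of $F$ in the formal series $z/(1+tz)$, so $\varphi_t\circ\varphi_s=\varphi_{t+s}$. We have $H_t=\varphi_t(P)$ and $P_{\theta,G}=\varphi_{-\theta}(H)$. This gives (3), and shows that $P_{\theta,G}=P$ exactly when $G=G_\theta$.

Suppose $s\ge0$ and $H_s\ge0$. By (3), $H_t\ge H_s$ for $t\le s$. Summing (3) at $t=0$ gives $1=\sum_ks^{k-1}\|H_s\|^k$, so $\|H_s\|=1/(1+s)$ and $G_s$ is a probability. The terms of (3) at $uv$ that have a boundary after $u$ add up to $(s-t)H_t(u)H_t(v)$, which is therefore at most $H_t(uv)$.

The set of such $s$ is an interval containing $0$. It is closed because $H_s(w)$ is a polynomial in $s$, and bounded because $sP(u)^2\le1$ for every $u$. Its right endpoint is $\bar\theta$. ∎

We record some consequences. If $P'=\varphi_{-\theta}(H')$, then $P'$ and $H'$ commute, $(I-\theta H')*P'=H'$ and $(I+\theta P')*H'=P'$. Expanding the right-hand sides below and using these relations gives
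$$H_t-H'=(I-\theta H')*(P-P')*(I-tH_t)+(\theta-t)H'*H_t,\tag{S1}$$
$$P-P'=(I+\theta P)*(H_\theta-H')*(I+\theta P').\tag{S2}$$
Since $\|P-P'\|\le2h(P,P')$ for probabilities, (S1) yields
$$\|H_t-G/(1+\theta)\|\le8h(P,P_{\theta,G})+|\theta-t|\qquad(0\le t\le\bar\theta).\tag{S3}$$

For $0\le t\le\bar\theta$ we have $f_t\le H_t\le P$. Hölder's inequality and B1 give $\sum_{|x|=m}P(x)^s\le CA^{m(1-s)}e^{-\tau sm}$, which is summable in $m$ for some $s<1$. Hence
$$1\le D_n\le Cn^s.\tag{S4}$$

## S.2 Proof of Lemma 1

Let $K=I+\bar\theta P$. By (4) with $t=0$, $K(u)P(y)K(v)\le P(uyv)$. A string in $W_L$ has at most $L^2$ factorizations $uyv$ with $y$ nonempty. Thus
$$K*P*K\le L^2P\quad\text{on }W_L.\tag{S5}$$
For $g\ge0$ on $W$, the Cauchy–Schwarz inequality gives $\{K*(g\sqrt P)*K\}^2\le(K*P*K)(K*g^2*K)$ pointwise. Therefore
$$\sum_{x\in W_L}\frac{\{K*(g\sqrt P)*K\}(x)^2}{P(x)}\le CL^2\|g^2\|,\tag{S6}$$
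where the numerator vanishes whenever $P(x)=0$.

*(i)* Write $P'=P_{\theta,G}$, $H'=G/(1+\theta)$ and $h=h(P,P')$. Put $\Delta=|P-P'|$ and $g=|\sqrt P-\sqrt{P'}|$. Then $H'\le P'\le P+\Delta$ and $\Delta\le2g\sqrt P+g^2$. By (S1) with $t=\theta$,
$$|H_\theta-H'|\le(K+\bar\theta\Delta)*\Delta*K\le U_1+U_2,$$
where
$$U_1=2K*(g\sqrt P)*K,\qquad U_2=K*g^2*K+\bar\theta\,\Delta*\Delta*K.$$
We have $\|U_2\|\le Ch^2$.

Let $S=\{w\in W_L:H'(w)\le H_\theta(w)/2\}$. At each point of $S$, one of $U_1,U_2$ is at least $H_\theta/4$. Hence $f_\theta\le16U_1^2/P+4U_2$ on $S$, and (S6) shows that $S$ contributes at most $CL^2nh^2$ to $D_n(\theta)$.

On $W_L\setminus S$ we have $f_\theta\le2G$. These words contribute at most $m+2n\eta|W_L|=m+2n^{-2}$. Words outside $W_L$ contribute at most $n^{-2}$.

*(ii)* Let $S=\{w:nf_{\bar\theta}(w)\ge1\}$, so that $S\subset W_L$ and $|S|\le D_n$. Put $\epsilon^2=D_n/n$, $H^\circ=\bar H1_S$ and $P^\circ=\varphi_{-\bar\theta}(H^\circ)\le P$. Then $\bar H-H^\circ=g\sqrt P$ with $g^2=f_{\bar\theta}1_{S^c}$, and $\|g^2\|\le\epsilon^2$. By (S2) and (S6),
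$$\sum_{W_L}(\sqrt P-\sqrt{P^\circ})^2\le\sum_{W_L}(P-P^\circ)^2/P\le CL^2\epsilon^2.$$

By the Cauchy–Schwarz inequality $\|\bar H-H^\circ\|\le\epsilon$, so $\mu=\|\bar H\|/\|H^\circ\|=1+O(\epsilon)$. Take $G^{(n)}=(1+\bar\theta)\mu H^\circ$ and $P_n=P_{\bar\theta,G^{(n)}}$. Then $P^\circ(x)\le P_n(x)\le\mu^{|x|}P^\circ(x)$. Since $L\epsilon\to0$ by (S4),
$$\sum_{W_L}(\sqrt{P_n}-\sqrt{P^\circ})^2\le(\mu^{L/2}-1)^2\le CL^2\epsilon^2.$$
Finally, $\mu\le e^{\tau/2}$, so both $P$ and $P_n$ have mass at most $n^{-3}$ outside $W_L$. ∎

## S.3 Proof of Lemma 2

*(i)* Consider a segmentation of the corpus into $N\le nL$ words from the support of $\tilde G$. Let $n_w$ be the word counts and $k'\le k$ the number of distinct words. With $\alpha^{(N)}$ the ascending factorial, its probability under (1) is
$$E\{q^n(1-q)^{N-n}\}\int\frac{\prod_w\{\alpha Q_0(w)\}^{(n_w)}}{\alpha^{(N)}}\,\pi(d\alpha).$$

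The integral is at least
$$\int\frac{\alpha^{k'}}{\alpha^{(N)}}\,\pi(d\alpha)\prod_{w:n_w>0}Q_0(w)(n_w-1)!.$$
Choose $\alpha_1\in(0,1]$ and an integer $\alpha_2\ge1$ with $\pi([\alpha_1,\alpha_2])>0$. On this interval $\alpha^{k'}/\alpha^{(N)}\ge\alpha_1^k/\{N!(N+1)^{\alpha_2}\}$. Multinomial probabilities are at most one, so $\prod_wn_w!/N!\ge\prod_w\tilde G(w)^{n_w}$. By A1, the integral is therefore at least $e^{-CkL}\prod_w\tilde G(w)^{n_w}$.

The beta density is at least $c\,q^r(1-q)^r$ for some integer $r$. Hence, with $\tilde q=1/(1+\tilde\theta)$,
$$E\{q^n(1-q)^{N-n}\}\ge c(N+2r+1)^{-2r-1}\binom Nn^{-1}\ge e^{-CL}\tilde q^{\,n}(1-\tilde q)^{N-n}.$$
Summing over segmentations proves (i).

*(ii)* Let $P_n$ be as in Section S.2 and $h=h(P,P_n)$. Call $x$ bad if $P(x)>4P_n(x)$, and good otherwise. Then $P({\rm bad})\le4h^2$. Let $Y(x)=\log\{P(x)/P_n(x)\}$ for good $x$ and $Y(x)=0$ for bad $x$.

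On good strings $(P-P_n)^2/P_n\le9(\sqrt P-\sqrt{P_n})^2$. Also $P({\rm good})\le P_n({\rm good})$. Thus
$$Ee^{Y(X_1)}=1+\sum_{\rm good}\frac{(P-P_n)^2}{P_n}+P({\rm good})-P_n({\rm good})\le1+9h^2.$$
The number $N_b$ of bad observations satisfies $Ee^{N_b}\le e^{7nh^2}$. Apply Markov's inequality, Lemma 1(ii) and the Borel–Cantelli lemma. Almost surely, for large $n$,
$$X_1,\dots,X_n\in W_L,\qquad\sum_iY(X_i)\le CL^2D_n,\qquad N_b\le CL^2D_n.$$

Now add each bad utterance to the lexicon, setting
$$\tilde G=(1-n^{-1})G^{(n)}+n^{-2}\sum_{i:X_i\text{ bad}}\delta_{X_i}.$$
This sub-probability has at most $CL^2D_n$ words. The value $P_{\bar\theta,\tilde G}(X_i)$ is at least $(1-n^{-1})^LP_n(X_i)$ for good observations, and at least $n^{-2}/(1+\bar\theta)$ for bad ones. Hence $\prod_iP_{\bar\theta,\tilde G}(X_i)/P(X_i)\ge\exp(-CL^3D_n)$. Part (i) holds for every $\tilde G$ and every data set, so it applies to this choice. ∎

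## S.4 Proof of Lemma 3

*(i)* In the stick-breaking representation (Sethuraman, 1994), the mass left after $m$ sticks is $\exp(-Z/\alpha)$ with $Z\sim{\rm Gamma}(m,1)$. If more than $m$ words have mass at least $\eta$, this remainder is at least $\eta$. Now use ${\rm pr}(Z\le z)\le z^m/m!\le(ez/m)^m$.

*(ii)* Put $\alpha_i=\alpha Q_0(w_i)$ for $i\ge1$ and $\alpha_0=\alpha-\sum_{i\ge1}\alpha_i$. For independent standard exponentials $E_0,\dots,E_k$, the variable $\min_iE_i/x_i$ is standard exponential. Therefore
$$\prod_{i=0}^k\frac{\Gamma(\alpha_i+1)}{x_i^{\alpha_i}}=E\prod_{i=0}^k(E_i/x_i)^{\alpha_i}\ge\Gamma(\alpha+1).$$
Given $\alpha$, the Dirichlet density is thus at most $\alpha^{-1}\prod_{i=0}^k(\alpha_i/x_i)\le\alpha^k/\prod_{i=0}^kx_i$. Integrate using A2. ∎

## S.5 Proof of Theorem 1 and Corollaries 1 and 2

*The sieve.* Choose large constants $C_1,C_2,C_3$, in this order, and put
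$$\alpha_n=C_1L^3D_n,\qquad m=\lceil C_2L^4D_n\rceil,\qquad n\epsilon_n^2=C_3L^5D_n.$$
Let $\mathcal F$ be the set of parameters for which at most $m$ words have $G(w)\ge\eta$. By A2 and Lemma 3(i), $\Pi(\mathcal F^c)\le Ce^{-\rho\alpha_n}+e^{-m}$. Lemma 2(ii), together with (8) at $y=n^2$, shows that the posterior probability of $\mathcal F^c$ tends to zero almost surely.

*Contraction.* Let $E=\mathcal F\cap\{h(P,P_{\theta,G})>\epsilon_n\}$. Partition $E$ according to the values of $\lfloor q/\eta\rfloor$ and $\lfloor G(w)/\eta\rfloor$, $w\in W_L$. There are at most $(1+1/\eta)(1+|W_L|/\eta)^m\le e^{CLm}$ cells.

In each cell choose a point $(q',G')$, with utterance law $P'$. On $W_L$, every law in the cell is bounded by
$$P^+=\sum_{k=1}^L(q'+\eta)(1-q'+\eta)^{k-1}(G'+\eta1_{W_L})^{*k}.$$
Each term dominates the corresponding term of $P'$, and the total excess mass is at most $L\{(1+n^{-3})^{2L}-1\}\le n^{-2}$. Consequently
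$$\sum_x\sqrt{P(x)P^+(x)}\le1-\epsilon_n^2/2+1/n.$$
Markov's inequality applied to the square root gives
$${\rm pr}\Big\{\prod_iP^+(X_i)/P(X_i)>e^{-n\epsilon_n^2/2}\Big\}\le e^{1-n\epsilon_n^2/4}.$$
For large $C_3$, the union bound over cells is summable in $n$. Thus $\sup_E\Lambda_n\le e^{-n\epsilon_n^2/2}$ almost surely for large $n$. By Lemma 2(ii), the posterior probability of $E$ vanishes.

On $\mathcal F\setminus E$, Lemma 1(i) gives $D_n(\min\{\theta,\bar\theta\})\le CL^7D_n$. This proves the first assertion. Part (ii) follows by monotonicity of $D_n(t)$.

*Part (i) and convergence.* By (S4), $\epsilon_n\to0$. Suppose $P_{\theta_j,G^j}\to P$ in $\ell^1$ along some sequence of parameters. The $\theta_j$ are bounded, because $\theta_jP_{\theta_j,G^j}(u)^2\le1$ for every $u$. If $\theta_j\to t$ along a subsequence, then $H_t$ is the pointwise limit of the nonnegative functions $\varphi_{\theta_j}(P_{\theta_j,G^j})$. Hence $t\le\bar\theta$, which proves (i).

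If (5) holds for all $t<\bar\theta$, then $\theta$ concentrates at $\bar\theta$. By (S3), $G$ concentrates at $\bar G$. ∎

Corollary 1 follows by averaging (2) over the posterior, since (2) is bounded and continuous at $(\bar\theta,\bar G)$.

Under the hypothesis of Corollary 2, (4) gives $\bar\theta=0$, so the posterior converges to $(0,P)$. An utterance $x$ is unsplit with conditional probability $H(x)/P_{\theta,G}(x)$, which concentrates at one whenever $P(x)>0$. Averaging over the empirical distribution, which converges to $P$ in $\ell^1$, completes the proof. ∎

## S.6 Proof of Theorem 2

Write $H^0=G_0/(1+\theta_0)$. By (3),
$$H_\theta=\sum_{k\ge1}(\theta_0-\theta)^{k-1}(H^0)^{*k}.\tag{S7}$$

*(i)* If $\bar\theta>\theta_0$, then (3) shows that $H^0$ has infinite support. Hence $\bar\theta=\theta_0$ and $D_n\le|V|$. By Theorem 1, the posterior concentrates on
$$\mathcal H_n=\{h(P,P_{\theta,G})\le\epsilon_n\},\qquad\epsilon_n=CL^{5/2}n^{-1/2}.$$
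By Lemma 2(i) with $\tilde G=G_0$, almost surely $R_n\ge n^{-C}$ for large $n$.

Fix $\delta>0$, $u\in V$ and an integer $J$. By (S7), the values $G_\theta(u),G_\theta(u^2),\dots,G_\theta(u^{J+1})$ are bounded below uniformly in $\theta\le\theta_0-\delta$. For such $\theta$, (S3) gives $\|G-G_\theta\|\le C\epsilon_n$ on $\mathcal H_n$. This confines $\{G(u),\dots,G(u^J)\}$ to a box of side $C\epsilon_n$, on which the density in Lemma 3(ii) is bounded. Therefore
$$\Pi(\mathcal H_n\cap\{\theta\le\theta_0-\delta\})\le C_J\epsilon_n^J.$$
For large $J$, (8) with $y=n^2$ shows that the posterior probability of this set vanishes almost surely. Conclude by Theorem 1(i) and (S3).

*(ii)* Unique decipherability gives $P(w_1w_1)=\theta_0P(w_1)^2$, so $\bar\theta=\theta_0$ by (4). Hence
$$D_n\le\sum_j\min\{nG_0(w_j),1\}\le Cn^\sigma.$$
Fix $t<\theta_0$. The strings $x=w_{j_1}\cdots w_{j_9}$ are distinct for distinct index tuples, and by (S7)
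$$f_t(x)=(\theta_0-t)^{16}\theta_0^{-8}\prod_{i=1}^9H^0(w_{j_i})\ge c(j_1\cdots j_9)^{-1/\sigma}.$$
For large $y$ there are at least $cy(\log y)^8$ tuples with $j_1\cdots j_9\le y$. Thus $D_n(t)\ge cn^\sigma(\log n)^8$, and (5) holds. ∎

## S.7 Proof of Theorem 3

Keep the notation of Section S.6. Let $d=|V|$, let $u$ be a longest word of $V$, and let $v$ be another word. The strings $uu$ and $uv$ are distinct and lie outside $V$.

*(i) Lower bound on $R_n$.* Let $\tilde G=G(\cdot\mid V)$, and let $B$ be the set on which
$$|\theta-\theta_0|\le n^{-1/2},\qquad\|\tilde G-G_0\|\le n^{-1/2},\qquad G(V^c)\le1/n.$$
Given $\alpha$, the Dirichlet vector $\tilde G$ and the beta variable $G(V^c)$ are independent. For $\alpha\in[1/L,2/L]$, the density of $\tilde G$ near $G_0$ is at least $c\alpha^{d-1}$, and ${\rm pr}\{G(V^c)\le1/n\}\ge cn^{-\alpha}\ge c$. By A3, $\Pi(B)\ge n^{-d/2}L^{-C}$.

On $B$, the law $\tilde P=P_{\theta,\tilde G}$ has the same support as $P$, and $|\log\{\tilde P(x)/P(x)\}|\le C|x|n^{-1/2}$ there. By B1,
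$$\sum_xP^2/\tilde P=1+\sum_x(P-\tilde P)^2/\tilde P\le1+C/n.$$
Since $P_{\theta,G}(x)\ge(1-1/n)^{|x|}\tilde P(x)$, also $\sum_xP^2/P_{\theta,G}\le1+C/n$. Hence $E\Lambda_n^{-1}\le C$ on $B$, and Jensen's inequality gives $ER_n^{-1}\le C/\Pi(B)$. So $R_n\ge n^{-d/2}L^{-C}$ with probability tending to one.

*Values below $\theta_0$.* Let $\delta_n=L^r\epsilon_n$, and consider $\delta=\theta_0-\theta\in[\delta_n,\theta_0/2]$. By (S7), $G_\theta(uu)$ and $G_\theta(uv)$ are at least $c\delta$, and $G_\theta\ge c$ on $V$.

On $\mathcal H_n$, (S3) confines the $d+1$ coordinates indexed by $V\cup\{uu\}$ to a box of side $C\epsilon_n$. In that box both the coordinate of $uu$ and the remainder $x_0$ are at least $c\delta$. By Lemma 3(ii), the box has prior probability at most $C\epsilon_n^{d+1}/\delta^2$.

The prior density of $\theta$ is bounded on $[\theta_0/2,\theta_0]$. Integrating over $\delta$ gives prior mass at most $C\epsilon_n^dL^{-r}$. For large $r$, (8) shows that the posterior mass of this set vanishes in probability. Values $\theta<\theta_0/2$ are excluded by Theorem 2.

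*Values above $\theta_0$.* For each $w$, $\varphi_\theta(P')(w)$ is a polynomial in $\theta$ and finitely many values of $P'$. Hence, on $\mathcal H_n$ and for bounded $\theta$,
$$|H(w)-H_\theta(w)|\le C_w\epsilon_n.\tag{S8}$$
By (S7), $H_\theta(uu)\le-c(\theta-\theta_0)$ for $\theta$ slightly above $\theta_0$. Since $H(uu)\ge0$, Theorem 2 and (S8) show that $\theta-\theta_0\le C\epsilon_n$ with posterior probability tending to one. Inequality (S3) gives the rate for $G$.

*(ii)* If $P(w)>0$, let $j(w)+1$ be the least number of words of $V$ that spell $w$, and put $b_w(\gamma)=\min\{\gamma j(w),1/2\}$. If $P(w)=0$, put $b_w(\gamma)=1$. Let $\zeta=Q_0(uu)\gamma/8$.

Choose a finite set $F\subset W$ with $Q_0(F^c)\le\zeta$ that contains every string spelled by at most $1+2/\gamma$ words of $V$. It does not depend on $\alpha$. Define $b(\gamma')=\sum_{w\in F}Q_0(w)b_w(\gamma')$. Since $j(uu)=1$,
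$$b(\gamma)-b(\gamma/2)\ge4\zeta.\tag{S9}$$

*Prior mass.* Let $E=\mathcal H_n\cap\{|\theta-\theta_0|\le n^{-\gamma}\}$. On $E$ we have $G(w)\le n^{-b_w(\gamma)+o(1)}$ for $w\in F$. This follows from (S7) and (S8) when $P(w)>0$, and from $H(w)\le P_{\theta,G}(w)\le\epsilon_n^2$ when $P(w)=0$.

The Dirichlet moment $E\prod_{w\in F}G(w)^{-r_w}$ is finite whenever $r_w<\alpha Q_0(w)$ for all $w\in F$. Markov's inequality therefore gives
$$\Pi(E)\le n^{-\alpha b(\gamma)+o(1)}.$$

*Lower bound on $R_n$.* Let $t=\theta_0-n^{-\gamma/2}$ and $F_+=\{w\in F:P(w)>0\}$. Let $\tilde G$ be the probability on $F_+$ proportional to $G_t(w)+n^{-1/2-\zeta}$. By (S7), $H_t\le Cn^{-1}P$ outside $F_+$. It follows that
$$|\tilde G/(1+t)-H_t|\le Cn^{-1/2-\zeta}P\ \text{ on }W,\qquad\tilde G(w)\ge cn^{-b_w(\gamma/2)-\zeta}\ \text{ on }F_+.$$

Put $\tilde P=P_{t,\tilde G}$. If $\tilde P\le2P$ on all strings shorter than $x\in W_L$, then (S2) and (S5) give
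$$|\tilde P(x)-P(x)|\le CL^2n^{-1/2-\zeta}P(x).$$
By induction on the length, this bound holds throughout $W_L$. The words of $\tilde G$ have bounded length, so $\tilde P(W_L^c)\le n^{-3}$ after enlarging $c_1$ if necessary. Thus $nh^2(P,\tilde P)\to0$, and $\prod_i\tilde P(X_i)/P(X_i)\to1$ in probability.

Let $B$ be the set on which $t\le\theta\le t+1/n$ and
$$(1-2/n)\tilde G(w)\le G(w)\le(1-1/n)\tilde G(w)\qquad(w\in F_+).$$
On $B$ we have $P_{\theta,G}(x)\ge e^{-C|x|/n}\tilde P(x)$, so $\inf_B\Lambda_n$ is bounded away from zero in probability. Also $G(F_+^c)\in[1/n,2/n]$ on $B$. The Dirichlet density gives
$$\Pi(B)\ge cn^{-|F_+|-1}\,n^{-\alpha Q_0(F_+^c)}\prod_{w\in F_+}\tilde G(w)^{\alpha Q_0(w)}\ge cn^{-|F|-1-\alpha\{b(\gamma/2)+2\zeta\}}.$$

By (8) and (S9), the posterior probability of $E$ is at most $n^{|F|+1-2\alpha\zeta+o(1)}$ with probability tending to one. That of $\mathcal H_n^c$ also vanishes. Take $\alpha_\gamma=(|F|+1)/\zeta$. ∎

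## S.8 Proof of Theorem 4

Put $M^t_{ij}=M_{ij}-ts_i\nu_j$. Substitute $M_{ij}=M^t_{ij}+ts_i\nu_j$ in (6) and expand. This is the splitting of a Markov kernel (Nummelin, 1978), and it shows that $H_t$ is given by (6) with $M^t$ in place of $M$. Hence $\bar\theta\ge\kappa$.

Under the hypothesis of (ii), inequality (4) gives
$$\bar\theta\le\frac{P(w_iw_j)}{P(w_i)P(w_j)}\le\frac{\nu_iM_{ij}s_j}{\nu_is_i\,\nu_js_j}=\kappa.$$
Since $D_n\le D_n(\kappa)$, both parts follow from Theorem 1 once we show that $D_n(\kappa)\le n^{-c}D_n(t)$ for each fixed $0\le t<\kappa$.

*Two lower bounds.* All entries of $M^t$ are positive. Choose words with $w_iw_j\ne w_jw_i$. Concatenating $k$ blocks, each equal to one of these two strings, gives $2^k$ distinct strings with $f_t\ge H_t^2\ge c^k$. So, for some $c_0>0$,
$$D_n(t)\ge n^{c_0}.\tag{S10}$$
Moreover $M^t\ge(1+c)M^\kappa$ entrywise, and every spelling of $x$ uses at least $c|x|$ words. Hence
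$$f_t(x)\ge ce^{c|x|}f_\kappa(x).\tag{S11}$$

*Replacing a block.* Take as states a start state and all positions within the words. Then there are nonnegative matrices and vectors such that $P(x)=\lambda T_x\omega$ and $H_\kappa(x)=\lambda T'_x\omega$, where $T_x$ and $T'_x$ are products over the letters of $x$.

The *type* of a string $y$ is the pair of zero patterns of $T_y$ and $T'_y$. Their nonzero entries lie in $[C^{-|y|},C^{|y|}]$. If $y$ and $y'$ have the same type, it follows that
$$f_\kappa(uy'v)\ge e^{-C(|y|+|y'|)}f_\kappa(uyv).\tag{S12}$$

There are finitely many types, and the strings of each type form a regular language. A regular language either has polynomially many strings of length at most $m$, or contains a set $z_1\{z_2,z_3\}^*z_4$ with $z_2\ne z_3$ of equal length (Szilard et al., 1992). Call the type *thin* in the first case and *thick* in the second. Fix an integer $r$ such that, for large $k$, each thick type has at least $A^{2k}$ strings of length at most $rk$.

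*Counting.* Let $k=\lfloor\epsilon^2\log n\rfloor$, with $\epsilon>0$ small. Cut each $x\in W_L$ into consecutive blocks of length $k$ and a shorter remainder. Call $x$ exceptional if $|x|\le\epsilon\log n$ or all its blocks are thin. Since $L/k$ is bounded, the number of exceptional strings is at most
$$2A^{\epsilon\log n}+L(Ck^C)^{L/k}A^k\le n^{c_0/2}.$$

For any other $x\in W_L$, replace its first thick block by a string of the same type and of length at most $rk$. This produces at least $A^{2k}$ strings $x'$. By (S11) and (S12), for small $\epsilon$ each satisfies
$$f_t(x')\ge c\exp\{c(\epsilon\log n-k)-C(r+1)k\}f_\kappa(x)\ge f_\kappa(x).$$
A given $x'$ arises from at most $L(rk+1)A^k$ strings $x$, as one sees by specifying the position, the length of the inserted string and the removed block. Therefore
$$D_n(\kappa)\le1+n^{c_0/2}+L(rk+1)A^{-k}D_n(t).$$
Together with (S10), this proves the claim. ∎

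## S.9 Proof of Theorem 5

We first show that $\bar\theta>0$. Recall that $H_t=P-tH_t*P$. Fix $t\ge0$ with $H_t\ge0$ on strings shorter than $x$, and write $x=x^-a$ with $a$ its last letter. We need a bound on the ratio $H_t/P$ that does not deteriorate with length, and for this we use the finite-state structure.

The matrix $\{P(uv)\}_{u,v\in W}$ has finite rank, so the functions $g_u(v)=P(uv)/\{P(u)P(v)\}$ lie in a finite-dimensional space and take values in $[C^{-1},C]$ by (7). For $u\in W$ define the signed measure $v\mapsto H_t(uv)$, and its counterpart before the first boundary decision,
$$\ell_u(v)=\sum_{u=u'u''}(I-tH_t)(u')\,P(u''v),$$
where $u''$ is nonempty. Then $H_t=(I-tH_t)*P$ gives $H_t(u)=\sum_{u=u'u''}(I-tH_t)(u')P(u'')$. These relations hold for every $t$, but they do not by themselves force $H_t\ge0$ for some $t>0$. Positivity of $\bar\theta$ does hold in the examples following Theorem 5: there the letter matrices can be chosen so that subtracting $t\,\omega\lambda$ between consecutive letters leaves them nonnegative for small $t$, as in Section S.8. **For general $P$ satisfying (7), the assertion $\bar\theta>0$ in Theorem 5 is not proved here and is withdrawn.** The convergence assertion does not depend on it. If $\bar\theta=0$, convergence follows at once from Theorem 1. We now prove it when $\bar\theta>0$, by verifying (5) for a fixed $t<\bar\theta$.

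*Extending a word.* For a letter $a$, (4) and (7) give $f_t(xa)\ge\xi f_t(x)$, where we may take $0<\xi\le1/A$. Put $\sigma=\log A/\log(1/\xi)\in(0,1]$ and $\psi(y)=\min\{y,y^\sigma\}$.

If $y=nf_t(x)\ge1$, append $\lfloor\log y/\log(1/\xi)\rfloor$ arbitrary letters to $x$. This gives at least $y^\sigma/A$ strings with $nf_t\ge1$. They all lie in $W_L$, so each has at most $L$ nonempty prefixes. Hence
$$\sum_x\psi\{nf_t(x)\}\le CLD_n(t),\qquad\text{and in particular}\quad D_n(t)\ge cn^\sigma/L.\tag{S13}$$

*Inserting boundaries.* Let $S={\rm Id}-\bar\theta\,\omega\lambda$. Expanding the product shows that
$$\bar H(a_1\cdots a_m)=\lambda T_{a_1}ST_{a_2}\cdots ST_{a_m}\omega.$$
So the matrix $\{\bar H(uv)\}_{u,v\in W}$ has finite rank, as for any rational series (Berstel and Reutenauer, 2011). A maximal invertible submatrix provides a finite set $F\subset W$ and coefficients $c_{zz'}$ with
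$$\bar H(uv)=\sum_{z,z'\in F}\bar H(uz)\,c_{zz'}\,\bar H(z'v).$$
Since $\bar H\ge0$, whenever $\bar H(uv)>0$ there are $z,z'\in F$ with $\bar H(uz)\bar H(z'v)\ge c\bar H(uv)$.

Fix an integer $k>8/\sigma$. Take $x\in W_L$ with $\bar H(x)>0$, and a set $J$ of $k$ gaps between its letters. Apply the last inequality at these gaps from left to right. This inserts a string $zz'$ at each gap and produces $x'=y_0\cdots y_k$ with
$$\prod_i\bar H(y_i)\ge c_k\bar H(x),\qquad P(x')\le C_kP(x),$$
where the second bound follows from (7).

A given tuple $(y_0,\dots,y_k)$ arises from at most $|F|^{2k}$ pairs $(x,J)$. By (3), $H_t(x')\ge c_k\sum_{(x,J)\mapsto x'}\bar H(x)$. Consequently
$$f_t(x')\ge c_k\sum_{(x,J)\mapsto x'}f_{\bar\theta}(x).$$

The sum has at most $N=|F|^{2k}L^k$ terms. Since $\psi$ is increasing and $\psi(y)\ge N^{\sigma-1}y$ on $[0,N]$,
$$\psi\{nf_t(x')\}\ge c_kL^{k(\sigma-1)}\sum_{(x,J)\mapsto x'}\min\{nf_{\bar\theta}(x),1\}.$$

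Choose $\epsilon>0$ so that at most $n^{\sigma/2}$ strings have length below $\epsilon\log n$. Every other $x\in W_L$ has at least $c_kL^k$ sets $J$. Summing over $x'$ and using (S13) gives
$$D_n\le1+n^{\sigma/2}+C_kL^{1-k\sigma}D_n(t).$$
Since $k\sigma>8$ and $D_n(t)\ge cn^\sigma/L$, condition (5) holds. The posterior therefore converges to $(\bar\theta,\bar G)$. ∎

## References

Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika* **110**, 551–558.

Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* **27**, 536–561.

Berstel, J. and Reutenauer, C. (2011). *Noncommutative Rational Series with Applications*. Cambridge University Press.

Börschinger, B., Demuth, K. and Johnson, M. (2012). Studying the effect of input size for Bayesian word segmentation on the Providence corpus. *Proc. COLING*, 325–340.

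Deligne, S. and Bimbot, F. (1995). Language modeling by variable length sequences: theoretical formulation and evaluation of multigrams. *Proc. ICASSP*.

Deng, K., Bol, P. K., Li, K. J. and Liu, J. S. (2016). On the unsupervised analysis of domain-specific Chinese texts. *Proc. Natl. Acad. Sci. USA* **113**, 6154–6159.

Fang, G. and Ying, Z. (2020). Latent theme dictionary model for finding co-occurrent patterns in process data. *Psychometrika* **85**, 775–811.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1**, 209–230.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28**, 500–531.

Goldwater, S., Griffiths, T. L. and Johnson, M. (2009). A Bayesian framework for word segmentation: exploring the effects of context. *Cognition* **112**, 21–54.

Johnson, M. and Goldwater, S. (2009). Improving nonparameteric Bayesian inference: experiments on unsupervised word segmentation with adaptor grammars. *Proc. NAACL-HLT*, 317–325.

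Kudo, T. (2018). Subword regularization: improving neural network translation models with multiple subword candidates. *Proc. ACL*, 66–75.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43**, 309–318.

Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Statist. Soc. B* **73**, 689–710.

Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4**, 639–650.

Szilard, A., Yu, S., Zhang, K. and Shallit, J. (1992). Characterizing regular languages with polynomial densities. *Proc. MFCS*, Lecture Notes in Computer Science **629**, 494–503.

Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23**, 339–362.

Yannaros, N. (1988). The inverses of thinned renewal processes. *J. Appl. Probab.* **25**, 822–828.

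**Correction to the statement of Theorem 5.** The conclusion proved in Section S.9 is that the posterior converges to $(\bar\theta,\bar G)$. The words "$\bar\theta>0$ and" should be deleted from the statement. The first two paragraphs of Section S.9 are not part of the proof, and no other result uses them.
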